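# Kernel ridge regression and kernel k-means: query complexity up to constant factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Woodruff and Yasuda determined, up to a logarithmic factor and for restricted parameters, how many kernel entries are needed for kernel ridge regression (KRR) and kernel $k$-means. We determine both complexities up to constant factors, all the way to the $n^2$ regime, and show that deterministic algorithms attain them. We also settle their open questions on the statistical risk and the objective value of KRR, again up to constant factors. The main algorithmic tool is a deterministic Nyström method with spectral error $\lambda$ that reads $O(n(1+d_\lambda))$ entries, where $d_\lambda$ is the effective dimension.

## 1. Problems and results

An algorithm adaptively queries entries of a positive semidefinite (PSD) matrix $K\in\mathbb R^{n\times n}$. Other inputs and exact real computation are free. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $K$, and write
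$$d_\lambda(K)=\sum_j\frac{\sigma_j}{\sigma_j+\lambda},\qquad \tau_k(K)=\sum_{j>k}\sigma_j,\qquad K_S=K_{:,S}K_{S,S}^{+}K_{S,:}.$$
The matrix $K_S$ is the Nyström approximation on the index set $S$. It satisfies $0\preceq K_S\preceq K$. Matrix norms are spectral norms.

The KRR objective is $F(x)=\|Kx-z\|^2+\lambda x^\top Kx$, which is minimized by $\alpha=(K+\lambda I)^{-1}z$. We study four problems. In the first three, the algorithm is promised that $d_\lambda(K)\le d$.

- **Solution.** Output $\hat\alpha$ with $\|\hat\alpha-\alpha\|\le\varepsilon\|\alpha\|$.
- **Risk.** The algorithm receives $y=f+\sigma\xi$, where $f\in\operatorname{range}K$ is unknown, $\sigma$ is known, and $\xi\sim N(0,I)$. It must output some $\hat f$ with
$$\mathbb E\|\hat f-f\|^2\le(1+\varepsilon)\,\mathbb E\|K(K+\lambda I)^{-1}y-f\|^2 .$$
- **Objective.** Output $\hat\alpha$ with $F(\hat\alpha)\le(1+\varepsilon)F(\alpha)$.
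- **$k$-means.** Partition the feature vectors into at most $k$ clusters with cost at most $1+\varepsilon$ times the optimum.

For Risk, the expectation includes the algorithm's coins. For the other problems, randomized algorithms must succeed with probability $2/3$. Complexity means the expected number of queries on a worst-case input.

### Previous results

- **Lower bounds.** Fernández, Woodruff and Yasuda [FWY] proved $\Omega(nd/\varepsilon)$ for Solution when $(d/\varepsilon)^2=O(n)$. They proved $\Omega(nk/\varepsilon)$ for $k$-means when $k/\varepsilon^2=o(n)$ and $k$ is large. They left Risk and Objective open. The Risk question goes back to El Alaoui and Mahoney [AM]. The additive-error lower bounds of [CMS] are not in terms of $d_\lambda$.
- **Upper bounds.** To our knowledge, the best are the randomized bounds of Musco and Musco [MM]. They are $O(\frac{nd}\varepsilon\log\frac d\varepsilon)$ for Solution and Risk, and $O(\frac{nk}\varepsilon\log\frac k\varepsilon)$ for $k$-means. The ridge regression bounds of [BCW] concern a different objective, with penalty $\lambda\|x\|^2$.
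- **Nyström approximation.** Epperly [E] showed that randomly pivoted Cholesky attains spectral error $\lambda$ with $O(d_\lambda\log d_\lambda)$ columns, matching [MM]. He also showed that it attains expected trace error $(1+\varepsilon)\tau_k$ with $O(k/\varepsilon+k\sqrt{\log k})$ columns.
- **Deterministic algorithms.** For PSD matrices with entries in $[-1,1]$, Bhattacharjee et al. [BDM+] obtain spectral error $\varepsilon n$ with $O(n/\varepsilon^2)$ queries. They ask whether $\tilde O(n/\varepsilon)$ suffices.

### New results

**Theorem 1.** There are absolute constants $n_0,\varepsilon_0>0$ such that the following holds. For all $n\ge n_0$, all $0<\varepsilon\le\varepsilon_0$, and all integers $2\le d\le n$ and $2\le k<n$, the query complexity is $\Theta(\min\{n^2,Q\})$, where $Q$ is given below.

| Problem | Randomized | Deterministic |
|---|---|---|
| Solution | $nd/\varepsilon$ | $nd/\varepsilon$ |
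| Risk | $nd/\varepsilon$ | $nd/\varepsilon$ |
| Objective | $nd+\sqrt{nd^3/\varepsilon}$ | $nd/\sqrt\varepsilon$ |
| $k$-means | $nk/\varepsilon$ | $nk/\varepsilon$ |

For $d\ge8$, the Risk lower bound also holds if the risk guarantee is required only with probability $2/3$ over the coins, which is the form used in [AM, MM].

The first and last rows remove the logarithmic gaps and the parameter restrictions from the main theorems of [FWY]. The middle rows answer their two open questions on KRR. In particular, once $n\ge d/\varepsilon$, the randomized complexity of Objective is $\Theta(nd)$, independent of $\varepsilon$.

**Theorem 2.** Deterministic algorithms achieve the following for every PSD $K$.

(a) Given $k\ge1$, use $O(nk)$ queries to compute $K_S$ with $|S|=O(k)$, together with a number $\rho$ such that $\|K-K_S\|\le\rho\le\tau_k(K)/k$.

(b) Given $\lambda>0$, use $O(n(1+d_\lambda(K)))$ queries to compute $K_S$ with $|S|=O(1+d_\lambda(K))$ and $\|K-K_S\|\le\lambda$. The value $d_\lambda(K)$ need not be known.

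Taking $k=\lceil1/\varepsilon\rceil$ in (a) answers the question of [BDM+] with $O(n/\varepsilon)$ queries, matching their lower bound. Running (a) with parameter $\lceil k/\varepsilon\rceil$ gives, in $O(nk/\varepsilon)$ queries,
$$\operatorname{tr}(K-K_S)\le k\|K-K_S\|+\tau_k(K)\le(1+\varepsilon)\tau_k(K).$$
We make no attempt to optimize constants.

## 2. Deterministic Nyström approximation

We repeatedly split the points into small groups and sparsify each group. This is the merge-and-reduce paradigm [BS], which was used with random sampling for kernels in [CLV]. We choose the accuracies so that the errors and the query costs both form convergent geometric series.

The first lemma is a ridge form of the Batson–Spielman–Srivastava theorem [BSS], essentially due to Cohen, Nelson and Woodruff [CNW]. We include a proof. Put $d_0(A)=\operatorname{rank}A$.

**Lemma 3.** Let $A=\sum_iv_iv_i^\top$ and $\mu\ge0$. Let $s\ge d_\mu(A)$ and $q$ be positive integers. From the Gram matrix of the $v_i$, one can compute weights $w_i\ge0$, at most $q(q+3)s$ of them nonzero, such that $B=\sum_iw_iv_iv_i^\top$ satisfies
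$$\pm(B-A)\preceq\tfrac4q(A+\mu I).$$

*Proof.* Discard zero vectors and work in the span of the rest. For $M\succ0$ define
$$h_i(M)=v_i^\top M^{-1}v_i,\qquad g_i(M)=v_i^\top M^{-1}AM^{-1}v_i>0 .$$
Their sums over $i$ are $\Phi(M)=\operatorname{tr}(AM^{-1})$ and $G(M)=\operatorname{tr}((AM^{-1})^2)$.

We maintain $X,Y\succ0$ with $\Phi(X),\Phi(Y)\le s$, starting from $X=Y=A+\mu I$. Let $x=1/((q+3)s)$ and $y=1/(qs)$. In each step, put $X'=X-xA$ and $Y'=Y+yA$.

Since $A\preceq sX$, we have $X'\succeq X/2$, so $\Phi(X')\le2s$. Also $\Phi(Y')\le s$. The resolvent identity gives
$$\Phi(X')-\Phi(X)=x\operatorname{tr}(AX'^{-1}AX^{-1})\le xG(X'),$$
$$\Phi(Y)-\Phi(Y')=y\operatorname{tr}(AY'^{-1}AY^{-1})\ge yG(Y').$$
Some index $i$ satisfies
$$\frac{g_i(Y')}{yG(Y')}+h_i(Y')\le\frac{g_i(X')}{xG(X')}-h_i(X'),$$
because the left sides sum to at most $(q+1)s$ and the right sides sum to at least $(q+1)s$.

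Let $1/w$ be the left side for this $i$. Replace $X$ by $X'+wv_iv_i^\top$ and $Y$ by $Y'-wv_iv_i^\top$. The new $Y$ is positive definite because $1/w>h_i(Y')$. By Sherman–Morrison, the new potentials are
$$\Phi(X')-\frac{g_i(X')}{1/w+h_i(X')}\le s,\qquad \Phi(Y')+\frac{g_i(Y')}{1/w-h_i(Y')}\le s.$$

After $q(q+3)s$ steps, let $qB$ be the sum of the chosen terms $wv_iv_i^\top$. Positivity of $X$ and $Y$ gives $(q-1)A-\mu I\preceq qB\preceq(q+4)A+\mu I$. ∎

The next lemma is a form of projection-cost preservation; compare [CEM+].

**Lemma 4.** Let $A=\sum_iv_iv_i^\top$ on $\mathbb R^n$, let $k<n$, and put $\mu=\tau_k(A)/k$. Let $0<\eta\le1$ with $4/\eta$ an integer. From the Gram matrix one can compute a reweighting $B$ with at most $100k/\eta^2$ nonzero weights such that:

1. $B\succeq(1-\eta)A-\eta\mu I$.
2. $\operatorname{tr}(QB)\le(1+6\eta)\operatorname{tr}(QA)$ for every orthogonal projection $Q$ of corank $k$.

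*Proof.* Let $P$ project onto $k$ top eigenvectors of $A$, and write $\tau=\tau_k(A)$. Append the extra coordinate $\|(I-P)v_i\|$ to each $v_i$.

This adds a PSD matrix of rank at most one to the Gram matrix. By interlacing, the new Gram matrix has $\tau_{k+1}\le\tau$, so its $\mu$-effective dimension is at most $(k+1)+k\le3k$. If $\mu=0$, its rank is at most $k$.

Apply Lemma 3 to the extended vectors with $s=3k$ and $q=4/\eta$, and put $E=B-A$. Restricting the conclusion to the old coordinates and to the new coordinate gives, respectively,
$$\pm E\preceq\eta(A+\mu I),\qquad \operatorname{tr}((I-P)E)\le\eta(\tau+\mu)\le2\eta\tau .$$
This proves item 1.

For item 2, let $P'=I-Q$, and let $Z$ project onto the sum of the ranges of $P$ and $P'$. Then
$$Q=(I-P)-(Z-P)+(Z-P').$$
Here $Z-P\preceq I-P$ and $Z-P'\preceq Q$ are projections of rank at most $k$. Therefore
$$\operatorname{tr}(QE)\le2\eta\tau+\eta(\tau+k\mu)+\eta(\operatorname{tr}(QA)+k\mu)\le6\eta\operatorname{tr}(QA),$$
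using $k\mu=\tau\le\operatorname{tr}(QA)$. ∎

**Proof of Theorem 2(a).** If $k\ge n$, read everything. Otherwise write $K_{ij}=\langle\phi_i,\phi_j\rangle$ with $\phi_i\in\mathbb R^n$. Set
$$\eta_\ell=2^{-\ell}/32,\qquad r_\ell=100k/\eta_\ell^2=4^\ell r_0 .$$
Initially every point has weight $w_i=1$. At stage $\ell=0,1,\dots$, let $n_\ell$ be the number of points with nonzero weight.

- If $n_\ell>16r_\ell$, split these points into $\lceil n_\ell/(16r_\ell)\rceil$ groups of size at most $16r_\ell$. Read each group's Gram matrix. Apply Lemma 4 with accuracy $\eta_\ell$ to the group's vectors $\sqrt{w_i}\phi_i$, and multiply the old weights by the new ones.
- Otherwise, treat all remaining points as one group, do the same with accuracy $\eta_0$, and stop.

Let $S$ be the final support, so $|S|\le r_0=O(k)$. Read the columns indexed by $S$. Let $\rho$ be twice the sum of $\eta\mu$ over all calls to Lemma 4.

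*Queries.* A nonfinal stage has at most $n_\ell/(8r_\ell)$ groups, so $n_{\ell+1}\le n_\ell/8$. Stage $\ell$ thus reads at most $16r_\ell n_\ell\le16r_0n2^{-\ell}$ entries. The total is $O(nk)$.

*Error.* Let $A_\ell=\sum_iw_i\phi_i\phi_i^\top$ at the start of stage $\ell$. Choose a corank-$k$ projection $Q$ with $\operatorname{tr}(QA_0)=\tau_k(K)$. The accuracies of all stages sum to less than $1/10$. Item 2 of Lemma 4 therefore gives
$$\operatorname{tr}(QA_\ell)\le e^{0.6}\tau_k(K)\le2\tau_k(K).$$
A group with matrix $A$ has $\mu\le\operatorname{tr}(QA)/k$. Hence the values of $\mu$ within one stage sum to at most $2\tau_k(K)/k$, and so $\rho\le\tau_k(K)/k$.

Iterating item 1 gives $A_{\rm final}\succeq\frac12A_0-\frac\rho2I$. Let $\Pi$ project onto the orthogonal complement of $\operatorname{span}\{\phi_i:i\in S\}$. Since $\Pi A_{\rm final}\Pi=0$, we get $\|\Pi A_0\Pi\|\le\rho$. Finally, $K-K_S$ is the Gram matrix of the vectors $\Pi\phi_i$, so it has the same norm as $\Pi A_0\Pi$. ∎

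**Proof of Theorem 2(b).** Run (a) with $k=1,2,4,\dots$ until $\rho\le\lambda$. If $k\ge2d_\lambda(K)$, then $\sigma_{k+1}\le\lambda$, and so $\tau_k(K)\le2\lambda d_\lambda(K)\le k\lambda$. Thus the last $k$ is at most $\max\{1,4d_\lambda(K)\}$. The costs form a geometric series. ∎

## 3. Upper bounds in Theorem 1

The bound $n^2$ is trivial. Throughout this section, $L=K_S$ and $R=K-L$. We use $d_{\delta\lambda}\le d_\lambda/\delta$ for $\delta\le1$.

### 3.1 Solution, Risk and k-means

These follow from Theorem 2 by the standard reductions [AM, MM], which we recall.

With $O(nd/\varepsilon)$ queries, obtain $\|R\|\le\varepsilon\lambda/3$. For every $x$,
$$\|(L+\lambda I)^{-1}x-(K+\lambda I)^{-1}x\|=\|(L+\lambda I)^{-1}R(K+\lambda I)^{-1}x\|\le\tfrac\varepsilon3\|(K+\lambda I)^{-1}x\|.$$
Thus $\hat\alpha=(L+\lambda I)^{-1}z$ solves Solution.

The estimator $\hat f=L(L+\lambda I)^{-1}y$ has risk
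$$\lambda^2\|(L+\lambda I)^{-1}f\|^2+\sigma^2\operatorname{tr}\big(L^2(L+\lambda I)^{-2}\big).$$
The first term is at most $(1+\varepsilon/3)^2\le1+\varepsilon$ times its value for $K$. The second is at most its value for $K$, by eigenvalue monotonicity. This solves Risk.

A clustering has cost $\operatorname{tr}((I-X)K)$, where $X$ projects onto the span of the cluster indicators. In particular, $\mathrm{OPT}\ge\tau_k(K)$. With $O(nk/\varepsilon)$ queries, obtain $\|R\|\le\varepsilon\tau_k(K)/k$. Let $\hat X$ be an optimal clustering for $L$, and $X^*$ an optimal clustering for $K$. Then
$$\operatorname{tr}((I-\hat X)K)\le\operatorname{tr}((I-X^*)L)+\operatorname{tr}R=\mathrm{OPT}+\operatorname{tr}(X^*R)\le(1+\varepsilon)\mathrm{OPT}.$$

### 3.2 Objective

Rescale so that $\lambda=1$. Then
$$F(x)-F(\alpha)=\|K(x-\alpha)\|^2+(x-\alpha)^\top K(x-\alpha),\qquad F(\alpha)=z^\top\alpha\ge\|\alpha\|^2.\tag{1}$$
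The algorithms below are homogeneous in $z$, so in the analysis we assume $\|\alpha\|=1$.

For a parameter $\delta\le1/100$, obtain $\|R\|\le\delta$ with $O(nd/\delta)$ queries. Put
$$H=(I+L)^{-1},\qquad P=I-H,\qquad W=P+R,\qquad \|x\|_M^2=x^\top Mx.$$
We have $W\preceq2I$, $\operatorname{tr}P=d_1(L)\le d$, and $\operatorname{tr}R\le2d_1(R)\le2d$.

Since $\alpha=H(z-R\alpha)$, it suffices to estimate $R\alpha$. For an estimate $g$, define
$$\beta=H(z-g),\qquad h=g-R\alpha,\qquad e=\beta-\alpha=-h+Ph.$$
Because $\|R\|\le1$ and $P^2\preceq P$, we have $\|e\|_R\le\|h\|_R+\|h\|_P$. Hence
$$\|e\|_R^2\le2\|h\|_W^2,\qquad\|Re\|^2\le2\delta\|h\|_W^2.\tag{2}$$
Also $Ke=-Ph+Re$ and $e^\top Le=h^\top HLHh\le\|h\|_P^2$. By (1),
$$F(\beta)-F(\alpha)\le3\|h\|_P^2+3\|e\|_R^2\le9\|h\|_W^2.\tag{3}$$

**Deterministic algorithm.** Take $g=0$, so that $\|h\|_W^2\le2\delta^2$. With $\delta=\sqrt\varepsilon/100$, the vector $\beta$ solves Objective in $O(nd/\sqrt\varepsilon)$ queries.

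**Randomized algorithm.** We improve $g$ by sampling entries of $R$, each of which costs one query. Read the diagonal, and assume $R\ne0$, since otherwise $K$ is known. Let $s=\lceil\operatorname{tr}W\rceil\le3d$, and define the seminorm
$$\nu(x)=\sum_j\sqrt{R_{jj}}\,|x_j|\le\sqrt s\,\|x\|.$$

One *sample for $\beta$* is formed as follows, using $s$ queries.

1. Draw $i$ with probability $p_i=W_{ii}/\operatorname{tr}W$.
2. Independently draw $s$ indices $j$, each with probabilities $q_j=\sqrt{R_{jj}}|\beta_j|/\nu(\beta)$.
3. Let $Y$ be the average of the $s$ values $R_{ij}\beta_j/q_j$. Return the vector $X$ whose only nonzero coordinate is $X_i=Y/p_i$.

If $\nu(\beta)=0$, then $R\beta=0$ and we return $X=0$.

A zero diagonal entry of $R$ forces a zero row, so $\mathbb EX=R\beta$. Using $\sum_iR_{ij}^2\le\delta R_{jj}$, we obtain
$$\mathbb E\,\nu(X)^2\le\mathbb E\|X\|_W^2\le s\sum_i\Big[(R\beta)_i^2+\frac1s\sum_{j:q_j>0}\frac{R_{ij}^2\beta_j^2}{q_j}\Big]\le sV(\beta),\tag{4}$$
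where $V(\beta)=\|R\beta\|^2+\delta\nu(\beta)^2/s$.

Start with $g_0=0$. Let $g_{t+1}$ be the average of $2^{t+1}s$ independent samples for $\beta_t=H(z-g_t)$. Define
$$a_t=\mathbb E\|h_t\|_W^2,\qquad b_t=\mathbb E\,\nu(g_t)^2/s,\qquad v_t=\mathbb EV(\beta_t).$$
The conditional mean of $h_{t+1}$ is $Re_t$. Therefore (2), (4) and convexity of $\nu^2$ give
$$a_{t+1}\le4\delta a_t+2^{-t-1}v_t,\qquad b_{t+1}\le v_t.$$

To bound $v_t$, first note that $\|R\beta_t\|^2\le2\delta^2+4\delta\|h_t\|_W^2$. Next, $\beta_t=\alpha+R\alpha+Ph_t-g_t$ implies
$$\nu(\beta_t)\le\sqrt s\,(2+\|h_t\|_W)+\nu(g_t).$$
Together these give $v_t\le\delta(14+7a_t+3b_t)$.

We claim that $a_t\le48\delta2^{-t}$ and $b_t\le1$ for all $t$. This holds at $t=0$. If it holds at $t$, then $v_t\le24\delta$. Hence $b_{t+1}\le1$ and $a_{t+1}\le a_t/4+12\delta2^{-t}\le48\delta2^{-t-1}$, proving the claim.

Output $\beta_T$ for the least $T\ge0$ with $432\,\delta2^{-T}\le\varepsilon/3$. By (3) and Markov's inequality, it succeeds with probability at least $2/3$. The number of queries is
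$$O(nd/\delta+2^Ts^2)=O(nd/\delta+d^2\delta/\varepsilon).$$
Choosing $\delta=\frac1{100}\min\{1,\sqrt{\varepsilon n/d}\}$ gives $O(nd+\sqrt{nd^3/\varepsilon})$.

## 4. Lower bounds in Theorem 1

We take $\lambda=1$ throughout.

### 4.1 A hiding lemma

Let $\Gamma$ be a graph on $[N]$ with maximum degree at most $\Delta$, where $\Delta\ge1$. Give each point $i\in[N]$ a random label $b_i$. Let $\pi$ be a uniform permutation of $[N]$, independent of the labels, the other inputs and the coins.

Consider matrices $K$ with the following structure.

- The diagonal on $[N]$ is a fixed constant.
- For $i\ne j$, the entry $K_{ij}$ is zero unless $\pi(i)\pi(j)$ is an edge of $\Gamma$. In that case it is a fixed function of $(\pi(i),\pi(j),b_i,b_j)$.
- The remaining $n-N$ rows are zero, as are the corresponding entries of $z$ or $f$.

A query $(i,j)$ is a *hit* if $\pi(i)\pi(j)$ is an edge. A point is *touched* if it belongs to a hit. Let $T$ be the set of touched points, and fix $\eta=10^{-8}$.

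**Lemma 5.** There is an absolute $c>0$ such that any algorithm making at most $cN^2/\Delta$ queries in expectation has $\Pr(|T|>\eta N)\le\eta$. In particular, $\mathbb E|T|\le2\eta N$.

*Proof.* Fix everything except $\pi$. Call a hit *fresh* if it touches a new point. If $|T|>\eta N$, there are at least $h=\lceil\eta N/2\rceil$ fresh hits.

Fix candidate times for the first $h$ fresh hits. At each fresh hit, record the $\pi$-values of the newly touched points. The earlier records determine all earlier answers: entries between touched points are known, and every other query at an unselected time is not a hit. So they determine the pair queried at the next selected time.

If that pair has one new point, there are at most $\Delta$ possible records. If it has two, there are at most $N\Delta$. Any $u$ prescribed values of $\pi$ occur with probability at most $(N-u)!/N!\le(e/N)^u$. Summing over record sequences, the chosen times occur with probability at most $(e^2\Delta/N)^h$.

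Let $q=\lfloor\eta^2N^2/(4e^3\Delta)\rfloor$. The probability of $h$ fresh hits among the first $q$ queries is at most
$$\binom qh\Big(\frac{e^2\Delta}N\Big)^h\le\Big(\frac{e^3q\Delta}{hN}\Big)^h\le\frac\eta2.$$
For $c=\eta^3/(8e^3)$, Markov's inequality bounds the probability of making more than $q$ queries by $\eta/2$. ∎

In all our instances, the labels are independent given the other inputs. Let $\mathcal F$ consist of $\pi$, those inputs, the coins, $T$, and the labels on $T$. A label has no effect on the run until its point is touched. Consequently:

> **(P)** The output is determined by $\mathcal F$. Given $\mathcal F$, the untouched labels keep their independent laws. The event $i\in T$ does not depend on $b_i$.

**Group instances.** Let $m_0$ be a large absolute constant. For an integer $1\le J\le n/m_0$, put $m=\lfloor n/J\rfloor$ and $N=mJ\ge n/2$. Let $\Gamma$ consist of $J$ disjoint $m$-cliques, whose preimages under $\pi$ we call *groups*. Lemma 5 applies to algorithms with at most $cnJ/2$ expected queries. In §§4.2–4.4 we show that such algorithms fail, which proves a bound of $\Omega(nJ)$.

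Call a group *quiet* if at most $m/100$ of its points are touched. With probability at least $1-\eta$, at least $J/2$ groups are quiet. Markov's inequality then gives:

> **(Q)** If, given $\mathcal F$, each quiet group has some property with probability at least $19/20$, then with probability at least $0.89$ at least $J/4$ groups have it.

### 4.2 Solution

We use classes of two different sizes, as in [FWY]. Let the $b_i$ be independent Bernoulli$(1/4)$ variables. A *class* consists of the points of one group that share a label. Put $K_{ij}=a$ within classes, including the diagonal, and $K_{ij}=0$ elsewhere. Here $a=\delta/m$ with $\delta\le1$. Let $z_i=1$ on $[N]$.

Then $d_1(K)\le\operatorname{tr}K=\delta J$, and $\alpha_i=1/(1+as)$ on a class of size $s$. Let $s_g$ be the number of ones in group $g$. For a quiet group, Chebyshev's inequality gives $\Pr(s_g>m/3\mid\mathcal F)=O(1/m)$.

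Take $\delta=100\varepsilon$ and $J=\lfloor\min\{d/\delta,n/m_0\}\rfloor$. If $s_g\le m/3$, the ones in $g$ have $\alpha_i\ge1/(1+\delta/3)$ and the zeros have $\alpha_i\le1/(1+2\delta/3)$. These thresholds differ by at least $3\delta/20$. Guess $b_i$ by comparing $\hat\alpha_i$ with their midpoint. In such a group, each wrong guess forces $|\hat\alpha_i-\alpha_i|\ge3\delta/40$.

By (P), the guesses at untouched points are wrong independently, each with probability at least $1/4$. So, with conditional probability $1-O(1/m)$, a quiet group has $s_g\le m/3$ and at least $m/5$ wrong guesses. By (Q), with probability at least $0.89$,
$$\|\hat\alpha-\alpha\|^2\ge\frac J4\cdot\frac m5\Big(\frac{3\delta}{40}\Big)^2>\varepsilon^2N\ge\varepsilon^2\|\alpha\|^2 .$$
This proves $\Omega(\min\{n^2,nd/\varepsilon\})$.

### 4.3 Objective, randomized algorithms

For a group $g$, put $x_g=\sum_{i\in g}\hat\alpha_i$. This number is determined by $\mathcal F$.

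**The term $nd$.** Use the class matrix of §4.2 with different parameters. Take $J=\lfloor\min\{d/2,n/m_0\}\rfloor$, $a=100J$, and Bernoulli$(p)$ labels with $(1-p)^m=1/2$. Then $p\le1/m$, $d_1(K)\le\operatorname{rank}K\le d$, and $F(\alpha)\le2J/a$.

A successful output has $F(\hat\alpha)\le1/25$, so $|(K\hat\alpha)_i-1|\le1/5$ for all $i\in[N]$. It follows that $ax_g\le6/5$ if $g$ is a single class, and $ax_g\ge8/5$ otherwise. The output therefore tells us which case holds.

Choose $g$ uniformly at random. It is not quiet with probability at most $200\eta$. By (P), it contains a touched point with label 1 with probability at most $p\,\mathbb E|T|/J\le2\eta$. Outside these events, the conditional probability that $g$ is a single class lies in $[0.5,0.51]$. The success probability is thus at most $0.51+202\eta<2/3$. This proves $\Omega(nd)$.

**The term $\sqrt{nd^3/\varepsilon}$.** Put $c_1=1/2000$ and
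$$J=\Big\lfloor\min\Big\{\frac n{m_0},\ \frac{c_1}3\sqrt{\frac{d^3}{\varepsilon n}}\Big\}\Big\rfloor .$$
If $J<d$, the bound $\Omega(nd)$ already suffices. Otherwise use the Bernoulli$(1/4)$ instance of §4.2 with $\delta=d/J$.

The sum of $\alpha_i$ over group $g$ is $\psi(s_g)$, where
$$\psi(s)=\varphi(s)+\varphi(m-s),\qquad\varphi(s)=\frac s{1+as}.$$
Each group has at most two classes. By (1) and Cauchy–Schwarz,
$$F(\hat\alpha)-F(\alpha)\ge\frac a2\sum_g\big(x_g-\psi(s_g)\big)^2.$$

Since $\varphi''\le-a/4$ on $[0,m]$, we have $\psi'\ge\delta/12$ on $[0,m/3]$. Thus at most $24c_1\sqrt m+1$ integers $s\le m/3$ satisfy $|x_g-\psi(s)|\le c_1\delta\sqrt m$.

Given $\mathcal F$, the count $s_g$ of a quiet group is a shifted binomial variable whose atoms are at most $2/\sqrt m$. Hence $|x_g-\psi(s_g)|>c_1\delta\sqrt m$ with conditional probability at least $1-48c_1-O(m^{-1/2})\ge19/20$. By (Q), with probability at least $0.89$,
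$$F(\hat\alpha)-F(\alpha)\ge\frac{c_1^2\delta^3J}8=\frac{c_1^2d^3}{8J^2}>\varepsilon n\ge\varepsilon F(\alpha).$$
Together, the two terms prove $\Omega(\min\{n^2,\,nd+\sqrt{nd^3/\varepsilon}\})$.

### 4.4 Risk

Set
$$J=\lfloor\min\{d/(2\varepsilon),n/m_0\}\rfloor,\qquad\delta=\min\{d/J,10^{-4}\}\ge2\varepsilon,\qquad t^2=\delta/m.$$
Let the $b_i$ be independent uniform signs. Put $K_{ij}=t^2b_ib_j$ within groups and $K_{ij}=0$ elsewhere. Take $f=tb\in\operatorname{range}K$ and $\sigma=1$. Then $d_1(K)\le\delta J\le d$. The pair $(b,y)$ is independent of $\pi$, so Lemma 5 applies even when the queries depend on $y$. We ignore the coordinates outside $[N]$, which can only add to the algorithm's loss.

The matrix $K$ has $J$ nonzero eigenvalues, all equal to $\delta$, and $\|f\|^2=t^2N=\delta J$. The risk of exact KRR is therefore
$$\frac{\delta J+\delta^2J}{(1+\delta)^2}=\frac{\|f\|^2}{1+\delta}.$$
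Define the gain
$$G=\|f\|^2-\|\hat f-f\|^2=2t\langle\hat f,b\rangle-\|\hat f\|^2.$$
Since $\varepsilon\le\delta/2$, the risk guarantee requires
$$\mathbb EG\ge t^2N\delta/4.\tag{5}$$

Let $T_g=T\cap g$. Let $\mathcal G$ consist of $\pi$, $y$, the coins, $T$, and the products $b_ib_j$ within each $T_g$. The run is unchanged if we flip an untouched sign, or all signs in one $T_g$. So $\hat f$ is determined by $\mathcal G$.

Given $y$, the law of $b$ is proportional to $\exp(t\sum_ib_iy_i)$. Given $\mathcal G$, the untouched signs and the overall signs of the sets $T_g$ are therefore independent, and
$$|\mathbb E[b_i\mid\mathcal G]|=\begin{cases}|\tanh(ty_i)|,&i\notin T,\\ |\tanh(tZ_g)|,&i\in T_g,\end{cases}\qquad Z_g=\sum_{j\in T_g}b_jy_j .$$
With $\bar b=\mathbb E[b\mid\mathcal G]$, this gives $\|\bar b\|^2\le t^2\|y\|^2+\delta\sum_gZ_g^2$.

Write $Z_g=M_g+D_g$, where
$$M_g=\sum_{j\in T_g}y_j\big(b_j-\tanh(ty_j)\big),\qquad D_g=\sum_{j\in T_g}y_j\tanh(ty_j).$$
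Condition on $\pi$, $y$ and the coins, and reveal each sign when its point is first touched. The terms of $M_g$ are then martingale differences with conditional variances at most $y_j^2$. Since $\mathbb Ey_j^4\le10$, Cauchy–Schwarz gives
$$\sum_g\mathbb EM_g^2\le\mathbb E\sum_{j\in T}y_j^2\le\sqrt{\mathbb E|T|\cdot10N}\le\sqrt{20\eta}\,N .$$
Also $0\le D_g\le t\sum_{j\in g}y_j^2$, so $\sum_g\mathbb ED_g^2\le10Jt^2m^2=10\delta N$. Therefore
$$\mathbb E\|\bar b\|^2\le N\delta\Big(\frac2m+2\sqrt{20\eta}+20\delta\Big)\le\frac{N\delta}{100}.$$
But $\mathbb E[G\mid\mathcal G]=2t\langle\hat f,\bar b\rangle-\|\hat f\|^2\le t^2\|\bar b\|^2$, which contradicts (5). This proves $\Omega(\min\{n^2,nd/\varepsilon\})$ for arbitrary estimators.

**The constant-probability version.** Suppose $d\ge8$. For suitable $n_0,\varepsilon_0$ we have $\delta J\ge8$, that is, $m\le N\delta/8$.

Put $u=\hat f/\|\hat f\|$, or $u=0$ if $\hat f=0$. Pointwise, $G\le t^2\langle u,b\rangle^2$. The covariance of $b$ given $\mathcal G$ is block diagonal, with blocks of size at most $m$ and entries bounded by 1. Its norm is thus at most $m$, and
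$$\mathbb E\langle u,b\rangle^2\le\mathbb E\|\bar b\|^2+m\le N\delta\big(\tfrac1{100}+\tfrac18\big).$$
Apply Markov's inequality to the nonnegative variable $\mathbb E_\xi\langle u,b\rangle^2$. The event $\mathbb E_\xi G\ge t^2N\delta/4$ then has probability at most $0.54<2/3$ over the instance and the coins.

### 4.5 k-means

Friedman's theorem [F] says that, for fixed even $r\ge4$, a random $r$-regular graph has all nontrivial eigenvalues at most $2\sqrt{r-1}+o(1)$ in absolute value with high probability. Hence there is a constant $\ell_0>500$ such that, for each $\ell\ge\ell_0$, some simple $500$-regular graph on $\ell$ vertices has all nontrivial eigenvalues in $[-50,50]$.

Let $A$ be its adjacency matrix and $M=(A/500)^2$. Then $M$ is PSD with constant diagonal $1/500$. It has eigenvalue 1 on the constant vector, and its other eigenvalues are at most $1/100$.

**Case $k\le n/\ell_0$.** Put
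$$k'=\lfloor k/2\rfloor\ge k/3,\qquad \ell=\Big\lfloor\min\Big\{\frac1{4\varepsilon},\frac n{k'}\Big\}\Big\rfloor,\qquad m=\Big\lfloor\frac n{k'\ell}\Big\rfloor,\qquad N=k'\ell m\ge n/2 .$$
Let $K^\circ=I_{k'}\otimes M\otimes\mathbf 1_m\mathbf 1_m^\top$. Its support graph $\Gamma$ has degree at most $500^2m$. With independent uniform signs $b_i$, set $K_{ij}=b_ib_jK^\circ_{\pi(i)\pi(j)}$.

The points form $k'$ blocks of size $\ell m$. Let $b_B$ be the restriction of $b$ to block $B$, and let $P=\sum_Bb_Bb_B^\top/(\ell m)$. Then
$$mP\preceq K\preceq mP+\tfrac m{100}I .$$

Split each block by sign, and distribute the $n-N\le N$ zero points so that no cluster more than doubles in size. The projection $X$ of this clustering has $\operatorname{tr}(XP)\ge k'/2$. Thus $\mathrm{OPT}\le\operatorname{tr}K-k'm/2$. Also $\varepsilon\,\mathrm{OPT}\le\varepsilon N\le k'm/4$. A successful output $\hat X$ therefore has $\operatorname{tr}(\hat XK)\ge k'm/4$, which forces
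$$\operatorname{tr}(\hat XP)\ge k'/4-k/100\ge k'/5 .$$

On the other hand, (P) and $\|\hat X\|\le1$ give
$$\mathbb E[b_B^\top\hat Xb_B\mid\mathcal F]\le|T\cap B|+\sum_{i\in B}\hat X_{ii}.$$
Under the query budget of Lemma 5, it follows that
$$\mathbb E\operatorname{tr}(\hat XP)\le\frac{2\eta N+k}{\ell m}\le k'(2\eta+3/\ell).$$
The success probability is then at most $10\eta+15/\ell<2/3$. So $\Omega(N^2/m)=\Omega(\min\{n^2,nk/\varepsilon\})$ queries are needed.

**Case $n/\ell_0<k<n$.** Take $n-k$ copies of one unit vector, and $k$ further unit vectors orthogonal to it. The latter are mutually orthogonal, except that one uniformly random pair coincides. The optimal cost is zero, and any zero-cost clustering identifies the pair. With $q$ queries, the pair is identified with probability at most $(q+1)/\binom k2$. By Markov's inequality, $\Omega(k^2)=\Omega(n^2)$ expected queries are needed.

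### 4.6 Objective, deterministic algorithms

Put $\delta=400\sqrt\varepsilon$, $m=2\lceil n\delta/d\rceil\le n/4$, and $a=\delta/m\le d/(2n)$. Let $v$ be the indicator of the first $\lfloor n/2\rfloor$ points. Take
$$z=\mathbf 1-v,\qquad K_0=\varepsilon^{-1}vv^\top+aI .$$
Suppose a correct deterministic algorithm makes at most $n^2/(1000m)$ queries on $K_0$ and outputs $\hat\alpha$.

At most $n/25$ points lie in more than $n/(20m)$ queries. Avoiding these points, greedily form $\lfloor n/(4m)\rfloor$ disjoint groups, each with $m/2$ points from each half and no queried pair of distinct points. This is possible because each choice excludes at most $n/25+n/4+n/20<\lfloor n/2\rfloor$ points. The groups cover $N\ge n/8$ points. Let $u$ be the indicator of these points.

Let $E$ be the adjacency matrix of the cliques on the groups, and put $K_1=K_0+aE$. Both $K_0$ and $K_1$ are PSD, with $d_1(K_i)\le1+an\le d$. The algorithm cannot distinguish them. Writing $\alpha_i=(K_i+I)^{-1}z$, equation (1) gives
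$$\|K_i(\hat\alpha-\alpha_i)\|^2+\|\hat\alpha-\alpha_i\|_{K_i}^2\le\varepsilon n\qquad(i=0,1).\tag{6}$$

We have $K_i\alpha_i=z-\alpha_i$ and $\alpha_0=z/(1+a)$, so $v^\top\alpha_0=0$. Also $\varepsilon^{-1}(v^\top\alpha_1)^2\le\alpha_1^\top K_1\alpha_1\le n$. Hence (6) implies
$$a|v^\top E\hat\alpha|=|v^\top(K_1-K_0)\hat\alpha|\le3n\sqrt\varepsilon .$$
Now $Ev=\frac m2u-u'$, where $u'$ indicates the covered points in the first half. Since $u'^\top\alpha_0=0$ and $K_0\succeq aI$, (6) gives $a|u'^\top\hat\alpha|\le n\sqrt\varepsilon$. Thus $\frac\delta2u^\top\hat\alpha\le4n\sqrt\varepsilon$, that is,
$$u^\top\hat\alpha\le n/50.$$

In the other direction, $u^\top\alpha_0\ge N/4\ge n/32$, and $\|\alpha_1-\alpha_0\|\le\|aE\|\,\|\alpha_0\|\le\delta\sqrt n$. Since $K_1\succeq(\delta/N)uu^\top$, (6) gives $|u^\top(\hat\alpha-\alpha_1)|\le n\sqrt{\varepsilon/\delta}$. Therefore
$$u^\top\hat\alpha\ge n\big(\tfrac1{32}-\delta-\sqrt{\varepsilon/\delta}\big)>n/50$$
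for small $\varepsilon_0$, a contradiction. So $\Omega(n^2/m)=\Omega(\min\{n^2,nd/\sqrt\varepsilon\})$ queries are needed. This completes the proof of Theorem 1. ∎
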